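# The Exact Range of the Effective Riemann Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal map from the exterior of a Jordan curve to the exterior of the unit disk is expressed through a potential, which has a Taylor series in the harmonic moments of the domain. We determine exactly where this series converges absolutely, allowing infinitely many nonzero moments. At every such point it gives a univalent map, and we describe the domains obtained in this way. For $n$ moments the largest polydisk of convergence has radius asymptotic to $c_*n^{-3}$, where $1\le c_*\le 3$. The previously known radius was $(4n^32^ne^n)^{-1}$.

2020 Math. Subj. Class. 30C, 31A25, 37K.

## 1. Introduction

Let $\mathbb H$ be the set of exteriors $Q\ni\infty$ of rectifiable Jordan curves surrounding the origin. Put $K=\bar{\mathbb C}\setminus Q$, and denote its area by $|K|$. The harmonic moments of $Q$ are
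$$t_0=\frac{|K|}{\pi},\qquad t_k=\frac1{2\pi ik}\oint_{\partial K}z^{-k}\bar z\,dz\quad(k\ge1).\tag{1.1}$$

Write $\partial_k=\partial/\partial t_k$. By [2, 3] and [1, Theorem 2.1], there is a potential $F$ such that $\partial_kF=\frac1\pi\int_Kz^k\,d^2z$ for $k\geq1$, and the normalized Riemann map of $Q$ onto $\{|w|>1\}$ is
$$w(z)=z\exp\Big(-\frac12\partial_0^2F-\sum_{k\ge1}\frac{z^{-k}}k\,\partial_0\partial_kF\Big).\tag{1.2}$$
We use these facts only for nearly circular domains with finitely many nonzero moments. Natanzon [1, Theorem 3.1] computed the Taylor series of the potential recursively. Up to a linear summand it has the form
$$F=\frac12t_0^2\log t_0-\frac34t_0^2+\sum_{|\mu|=|\nu|>0}N_{\mu\nu}\,t_0^{\,d}\,t_\mu\bar t_\nu,\qquad d=|\mu|-\ell(\mu)-\ell(\nu)+2\ge0.\tag{1.3}$$
Here $\mu,\nu$ are partitions, $\ell$ is the number of parts, and $t_\mu=t_{\mu_1}t_{\mu_2}\cdots$.

Let $\mathcal C$ be the set of sequences $t=(t_0,t_1,\dots)$, with $t_0>0$ and $t_k\in\mathbb C$, at which (1.3) converges absolutely. We want to find $\mathcal C$, and to decide for which domains (1.2) and (1.3) really give the Riemann map.

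The best general explicit result known to us is [1, Theorem 4.2], obtained by Klimov, Korzh and Natanzon [4]. It says that $t\in\mathcal C$ if
$$0<t_0<1,\qquad |t_k|\le(4n^32^ne^n)^{-1}\ \ (1\le k\le n),\qquad t_k=0\ \ (k>n).\tag{1.4}$$
Natanzon and Zabrodin [5] extended the formal expansion to other solutions of the dispersionless Toda hierarchy. Elbau and Felder [6] proved that finitely many moments with $|t_2|<1/2$ determine a curve when $t_0$ and $t_1$ are sufficiently small. They found the threshold when only one $t_k$ is nonzero. For the one-matrix model, that is, for ordinary planar maps, convergence criteria of fixed point type are known [10, 11], as are sharp radii of convergence [12]. The equivalence of (a) and (b) in Theorem 3.1 below follows the pattern of those criteria.

In §2 we recall, following [6–9], a system of equations with nonnegative coefficients for the inverse of the Riemann map.

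In §3 we find $\mathcal C$. A sequence $t$ belongs to it exactly when $(t_0,|t_1|,|t_2|,\dots)$ comes from a map $rw+\sum_{j\ge0}u_jw^{-j}$ with $u_j\ge0$ and $\sum ju_j\le r$.

In §4 we prove that every $t\in\mathcal C$ gives a univalent map. It is the Riemann map of a given domain with moments $t$ if and only if $K$ lies in a disk determined by $t$. An example shows that this condition cannot be omitted.

In §5 we give a single inequality that guarantees both convergence and validity of the formula. We also replace the radius in (1.4) by $n^{-3}$ and find the asymptotics of the optimal radius.

## 2. The Taylor series for the inverse map

The material of this section is essentially known, and we include short proofs. Put
$$A(z)=\sum_{k\ge1}kt_kz^{k-1},\qquad C_K(z)=\frac1\pi\int_K\frac{d^2\zeta}{z-\zeta},\qquad D_R=\{|z|<R\}.$$
For compact $K$ the function $C_K$ is continuous on $\mathbb C$. If $K$ is bounded by a rectifiable Jordan curve, then inside $K$
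$$\frac1{2\pi i}\oint_{\partial K}\frac{\bar\zeta\,d\zeta}{\zeta-z}=\bar z-C_K(z).$$
Thus $Q\in\mathbb H$ has moments $t_1,t_2,\dots$ if and only if near the origin
$$\bar z=A(z)+C_K(z).\tag{2.1}$$
The same formula and Cauchy's theorem give the following statement.

**Lemma 2.1.** *Let $f$ be continuous on $K$ and holomorphic inside. Suppose that $\bar z-f$ extends continuously from $\partial K$ to a holomorphic function outside $K$ that vanishes at $\infty$. Then $\bar z=f+C_K$ on $K$.*

Consider the series
$$x(w)=rw+\sum_{j\ge0}u_jw^{-j},\qquad y(w)=rw^{-1}+\sum_{j\ge0}\bar u_jw^{j}.$$
Let $[w^j]$ denote the coefficient of $w^j$. Since $[w^{-1}]x^mx'=0$, we have
$$r\,[w^{-1}]x^m=\sum_{j\ge1}ju_j\,[w^j]x^m.\tag{2.2}$$
Our basic system consists of the equations
$$\bar u_j=[w^j]A(x)\quad(j\ge0),\qquad r^2=t_0+\sum_{j\geq1} ju_j\bar u_j\tag{2.3}$$
and their conjugates.

**Lemma 2.2.** *Let a solution $x$ of (2.3) map $\{|w|>1\}$ conformally onto the exterior of a rectifiable Jordan curve $\partial K$. Suppose that $R=r+\sum|u_j|$ and $\sum k|t_k|R^{k-1}$ are finite. Then $|K|=\pi t_0$, and (2.1) holds on $K$.*

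*Proof.* The first assertion is the area formula. On the unit circle $\bar x=y$, and $y-A(x)$ is an absolutely convergent series in negative powers of $w$. Apply Lemma 2.1. $\square$

The substitution $q=r^2$, $u_j=r^j\alpha_j$ turns (2.3) into
$$\bar\alpha_j=[\omega^j]A\Big(\omega+\sum_{i\ge0}q^i\alpha_i\omega^{-i}\Big),\qquad q=t_0+\sum_{j\geq1} jq^j\alpha_j\bar\alpha_j.\tag{2.4}$$
Together with its conjugate, this system has a unique solution in formal power series in $t_k,\bar t_k$ $(k\ge1)$ whose coefficients are polynomials in $t_0$. It is the limit of the iterations starting from $q=t_0$, $\alpha=\bar\alpha=0$. These iterations increase coefficientwise. Moreover,
$$q/t_0=\Big(1-\sum jq^{j-1}\alpha_j\bar\alpha_j\Big)^{-1}.$$
Hence *the series $\alpha_j$, $q$, $r/\sqrt{t_0}$ and $\log(q/t_0)$ have nonnegative coefficients*. We denote the resulting series $x$ by $x(w;t)$. In the enumeration of bicoloured planar maps, (2.4) is a standard recursion [7–9].

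**Theorem 2.1.** *The following identities of formal series hold:*
$$\partial_0^2F=\log r^2,\qquad\partial_0\partial_kF=[w^0]x^k,\qquad\partial_kF=[w^{-1}]x^kyx',\tag{2.5}$$
$$w\,(x'\,\partial_0y-y'\,\partial_0x)=1,\tag{2.6}$$
$$\sum d\,|\mu|\,N_{\mu\nu}\,t_0^{\,d-1}t_\mu\bar t_\nu=\sum_{j\ge0}(j+1)u_j\bar u_j.\tag{2.7}$$
*All $N_{\mu\nu}$ are nonnegative, and $N_{\mu\nu}=0$ if $d=0$.*

*Proof.* It suffices to consider finitely many small $t_k$. By the implicit function theorem $x(w;t)$ then converges and parametrizes a nearly circular curve. By Lemma 2.2 this curve has moments $t$. Now (2.5) follows from (1.2), from the equality $[w^0]x^k=\frac1{2\pi i}\oint z^k\,d\log w(z)$, and from Green's formula for $\int_Kz^kd^2z$.

Differentiate $y=A(x)+t_0/x+O(x^{-2})$ with respect to $t_0$ at fixed $x$. This shows that the left side of (2.6) is $1+O(w^{-1})$ at infinity. It is also a Laurent polynomial that is real on the unit circle, so it equals $1$.

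By (2.5), (2.3) and (2.2),
$$\sum_k kt_k\,\partial_0\partial_kF=[w^0]\,xA(x)=\sum_{j\geq0}(j+1)u_j\bar u_j.$$
This is (2.7), and it gives $N_{\mu\nu}\ge0$ for $d>0$. Finally, $x'$ is divisible by $\sqrt{t_0}$. Hence $\partial_kF$ has no terms with $d=0$. $\square$

## 3. The convergence set of the Taylor series for the potential

Put $t^+=(t_0,|t_1|,|t_2|,\dots)$ and $A^+(z)=\sum k|t_k|z^{k-1}$. Call a numerical series $x=rw+\sum u_jw^{-j}$ *positive* if $r>0$ and all $u_j\ge0$. For such a series write $s=\sum ju_j$. Inequalities between series are understood coefficientwise.

**Theorem 3.1.** *For $t_0>0$ and arbitrary complex $t_1,t_2,\dots$ the following conditions are equivalent.*

*(a) $t\in\mathcal C$.*

*(b) There is a positive $x$ such that*
$$u_j\ge[w^j]A^+(x)\quad(j\ge0),\qquad r^2\ge t_0+\sum ju_j^2.\tag{3.1}$$

*(c) There is a positive $x$ for which all the relations (3.1) are equalities and $s\le r$.*

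*The series in (c) is unique. It equals $x^+=x(w;t^+)$ and does not exceed any series in (b).*

*If $s=r$ for $x^+$, then any increase of $t_0$ takes $t$ out of $\mathcal C$. If $s<r$ and $t_k=0$ for $k>n$, then all sufficiently small changes of $t_0,\dots,t_n$ leave $t$ in $\mathcal C$.*

For $n$ moments, the equalities (3.1) form a triangular linear system for $t_0,|t_1|,\dots,|t_n|$. So (c) parametrizes the absolute values of the points of convergence rationally by $r,u_0,\dots,u_{n-1}$. The boundary is given by $x'(1)=r-s=0$.

The proof occupies three lemmas. We may assume that $t=t^+$.

**Lemma 3.1.** *If $x$ satisfies (b), then $t\in\mathcal C$, the series $x(w;t)$ converges, and $x(w;t)\le x$.*

*Proof.* By induction, the iterations of (2.4) are bounded by $r^2$ and $u_j/r^j$. This proves the last two assertions. By Theorem 2.1 the sum in (1.3) is at most
$$t_0\sum(j+1)u_j^2\le t_0(u_0^2+2r^2).\qquad\square$$

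**Lemma 3.2.** *If $t\in\mathcal C$, then $x(w;t)$ converges and satisfies (c).*

*Proof.* Evaluate all series at $(\tau,t_1,\dots,t_n,0,\dots)$, where $0<\tau<t_0$ and $n\geq2$. Their sums lie in $[0,\infty]$ and satisfy (2.4). The series $\partial_0^2F$ converges at this point, so $q<\infty$ by (2.5). The last equation in (2.4) then gives $\alpha_j<\infty$ for $j\ge1$, and $\alpha_1<1$.

Suppose that $t_k=0$ for all $k\ge3$. Then $\alpha_1=2t_2<1$, and the assertion follows from the explicit solution
$$r^2=\frac{t_0}{1-4t_2^2},\qquad u_0=\frac{t_1}{1-2t_2},\qquad u_1=2t_2r.$$

Otherwise fix $k\ge3$ with $t_k>0$, and take $n\ge k$. The inequalities
$$1>\alpha_1\ge k(k-1)t_k\,\alpha_0^{k-2}$$
bound $u_0=\alpha_0$ uniformly in $n$ and $\tau$. Thus $x$ is a Laurent polynomial whose coefficients are power series in $\sqrt\tau$, convergent for $\tau<t_0$. Since $y(w)=x(1/w)$, identity (2.6) at $w=1$ reads
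$$2(r-s)\,\partial_\tau x(1)=1.$$
Here $\partial_\tau x(1)\ge0$, and therefore $s<r$. In particular,
$$r>(k-1)u_{k-1}\ge k(k-1)t_k\,r^{k-1}.$$
So $r$ and $s$ are uniformly bounded as well. Let $n\to\infty$ and $\tau\uparrow t_0$, and use monotone convergence. $\square$

**Lemma 3.3.** *Let $x$ and $\hat x$ satisfy (c) at $(t_0,t_1,\dots)$ and at $(\hat t_0,t_1,\dots)$ respectively. Suppose that $\hat x\le x$ or $\hat x\ge x$. Then*
$$(r-s)\big(\hat x(1)-x(1)\big)\ \ge\ r\hat r-\sum ju_j\hat u_j-t_0\ \ge\ \sqrt{t_0\hat t_0}-t_0.\tag{3.2}$$

*Proof.* Put
$$h=\frac{wx'}{w-1}=\sum_{j\ge0}h_jw^{-j},\qquad h_j=r-\sum_{i<j}iu_i\ge0.$$
Since $hA'(x)=\frac w{w-1}\frac d{dw}A(x)$, the equalities (3.1) give
$$[w^j]\,hA'(x)=\sum_{i>j}iu_i\qquad(j\ge-1).\tag{3.3}$$

The expression $\hat x^m-x^m-mx^{m-1}(\hat x-x)$ is $(\hat x-x)^2$ times a polynomial in $x,\hat x$ with nonnegative coefficients. So it is coefficientwise nonnegative. Multiply it by $(m+1)t_{m+1}h$, take $[w^0]$, and sum over $m$. With $\delta_j=\hat u_j-u_j$, we get from (3.3)
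$$\sum_{j\ge0}h_j\delta_j\ \ge\ s(\hat r-r)+\sum_{j\ge0}\delta_j\sum_{i>j}iu_i.$$
All sums converge absolutely, because $\sum|\delta_j|<\infty$. We have
$$h_j-\sum_{i>j}iu_i=r-s+ju_j,\qquad r^2-\sum ju_j^2=t_0,$$
and the first inequality in (3.2) follows.

The second is the Cauchy–Schwarz inequality for the vectors $(\sqrt{t_0},(\sqrt j\,u_j)_{j\ge1})$ and $(\sqrt{\hat t_0},(\sqrt j\,\hat u_j)_{j\ge1})$. Their lengths are $r$ and $\hat r$. $\square$

*Proof of Theorem 3.1.* Clearly (c) implies (b). Lemmas 3.1 and 3.2 complete the equivalence and show that $x^+$ is minimal.

Let $x$ satisfy (c), and apply Lemma 3.3 with $\hat x=x^+\le x$. The left side of (3.2) is nonpositive and the right side is zero, so equality holds throughout. The two vectors above are then proportional, hence equal. Thus $x$ and $x^+$ can differ only in $u_0$.

If $s<r$, equality in (3.2) excludes such a difference. If $s=r$, then $t_k>0$ for some $k\ge3$, since otherwise $s=u_1<r$. In this case $[w^1]A(x)$ is strictly increasing in $u_0$, and again $x=x^+$.

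From now on let $x=x^+$. If $s=r$ and $(\hat t_0,t_1,\dots)\in\mathcal C$ with $\hat t_0>t_0$, then the corresponding solution satisfies $\hat x\ge x$. This contradicts (3.2).

Finally, let $s<r$ and $t_k=0$ for $k>n$. Put
$$g=(w+1)h=rw+\sum_{j\geq0} g_jw^{-j},\qquad g_j=h_j+h_{j+1}.$$
By (3.3) and the equality $ju_j=h_j-h_{j+1}$,
$$g_j-[w^j]A'(x)g=2(r-s)>0,\qquad r^2-\sum ju_jg_j=(r-s)^2>0.$$
Delete from $x+\varepsilon g$ the terms $w^{-j}$ with $j\ge n$. For small $\varepsilon>0$ the result satisfies strictly both the last inequality in (3.1) and those with $j<n$. The remaining ones read $0\ge0$. Hence (b) persists under small changes of $t_0,\dots,t_n$. $\square$

**Example.** Let $K$ be the regular polygon whose vertices are the $p$-th roots of unity, $p\ge3$. Integration by parts in (1.1) gives
$$t_0=\frac p{2\pi}\sin\frac{2\pi}p,\qquad t_k=\frac{2t_0}{k(k-1)(k-2)}\quad\text{for }p\mid k,$$
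and the other moments vanish. The Schwarz–Christoffel map has $x'=r(1-w^{-p})^{2/p}$, $u_0=0$ and $x(1)=1$. It is positive, with $s=r$. Since $A^+(1)<\infty$, relation (2.1) on $\partial K$ implies (2.3). Thus the series converge for every regular polygon, and they diverge after any increase of $t_0$.

## 4. The Riemann maps given by the series

For $t\in\mathcal C$ the series $x(w;t)$ is majorized by $x^+$. Its sum satisfies (2.3) with $r>0$. Put
$$X=X(t)=x^+(1).$$

**Theorem 4.1.** *Let $t\in\mathcal C$.*

*1) The function $x(w;t)$ maps $\{|w|>1\}$ conformally onto the exterior $Q^t$ of a rectifiable Jordan curve. For $|z|>X$ its inverse is given by (1.2), in which all series converge absolutely.*

*2) The complement $K^t$ of $Q^t$ lies in $\bar D_X$, has area $\pi t_0$, and satisfies (2.1). Thus $Q^t\in\mathbb H$ has moments $t$ whenever $0$ is an interior point of $K^t$. This is always so if $t_1=0$.*

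*3) A domain $Q\in\mathbb H$ with moments $t$ coincides with $Q^t$ if and only if its complement lies in $\bar D_X$.*

We first prove three lemmas. For $0<\tau\le t_0$ write $K_\tau=K^{(\tau,t_1,t_2,\dots)}$.

**Lemma 4.1.** *Assertion 1) and the first sentence of 2) hold, and $A^+(X)\le X$. For $\tau<t_0$ the set $K_\tau$ lies in $D_X$ and is bounded by a regular analytic curve.*

*Proof.* Let $\theta=\sqrt{\tau/t_0}\le1$. At the point $(\tau,t_1,\dots)$ we have $r\le\theta r^+$ and $|\alpha_j|\le\alpha_j^+$. Hence
$$|u_j|/r\le\theta^{\,j-1}u_j^+/r^+\qquad(j\ge1).\tag{4.1}$$
By Theorem 3.1, $\sum j|u_j|\le r$ and $|u_1|<r$.

For distinct $w_1,w_2$ with $|w_1|,|w_2|\ge1$ we have $|w_1^{-j}-w_2^{-j}|\le j|w_1-w_2|$, with strict inequality for $j\ge2$. So $x$ is injective and Lipschitz on $\{|w|\ge1\}$. The image of the unit circle lies in $\bar D_X$.

If $\theta<1$, this image lies in $D_X$. Moreover, (4.1) shows that $x$ is then holomorphic for $|w|>\theta$ and that $\sum j|u_j|<r$. So $x'\neq0$ on the unit circle.

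By (2.5), formula (1.2) is the Laurent expansion of $\log(w(z)/z)$ in $|z|>X$. It converges absolutely as a multiple series, because $[w^0](x^+)^k\le X^k$.

Apply Lemma 2.2 at $(t_0,|t_1|,\dots,|t_n|,0,\dots)$. The point $X_n=x(1)$ is the rightmost point of the corresponding set $K$, so $\operatorname{Re}C_K(X_n)\ge0$. By (2.1),
$$\sum_{k\le n}k|t_k|X_n^{k-1}\le X_n.$$
Since $X_n\uparrow X$, we get $A^+(X)\le X$. Therefore Lemma 2.2 applies at $t$ itself. $\square$

**Lemma 4.2.** *For $\tau<t_0$ and $|z|=X$ we have $|A(z)|+|C_{K_\tau}(z)|<X$.*

*Proof.* The right side of the last identity in (2.5) converges absolutely on $\mathcal C$. Hence $\partial_kF(t)=\frac1\pi\int_{K^t}z^kd^2z$ there. The series $\partial_kF$ have nonnegative coefficients. With $K^+=K^{t^+}$ we obtain
$$|C_{K_\tau}(z)|\le\frac\tau X+\sum_{k\ge1}\frac{\partial_kF(t^+)}{X^{k+1}}<\frac{t_0}X+\sum_{k\ge1}\frac{\partial_kF(t^+)}{X^{k+1}}=C_{K^+}(X).$$
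The last equality follows by letting the argument of $C_{K^+}$ decrease to $X$. Since $X\in K^+$, relation (2.1) gives $C_{K^+}(X)=X-A^+(X)$. $\square$

The next lemma adapts two known techniques. Hyperbolic geometry was used for free boundaries in a half-plane by Gustafsson and Sakai [13]. Comparison of potentials is standard in the theory of quadrature domains [14].

**Lemma 4.3.** *Let $A$ be holomorphic in $D_R$ and continuous on $\bar D_R$. Let $L\subset D_R$ be a closed Jordan domain with regular analytic boundary. Suppose that the function $S=A+C_L$ equals $\bar z$ on $L$, and that $|S|<R$ on $\partial D_R$. If a compact set $K\subset\bar D_R$ satisfies (2.1) at all its points and $|K|>|L|$, then $L\subset K$.*

*Proof.* We first show that
$$S(z)\ne\bar z\qquad\text{for }z\in\bar D_R\setminus L.\tag{4.2}$$
In the domain $G=D_R\setminus L$ the function $S$ is holomorphic, and $|S|<R$ on $\bar G$ by the maximum principle. It extends analytically across $\partial L$, where $|S'|=1$. Put
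$$\varphi=\log\frac{|S'|\,(R^2-|z|^2)}{R^2-|S|^2}.$$
Away from the zeros of $S'$ we have
$$\Delta\varphi=\frac{4R^2}{(R^2-|z|^2)^2}\,(e^{2\varphi}-1).$$

On $\partial L$ we have $\varphi=0$. Continuity of $A$ on $\bar D_R$ gives $(R-|z|)A'(z)\to0$, so $\varphi\to-\infty$ as $|z|\to R$. The equation excludes a positive maximum of $\varphi$, and the strong maximum principle then gives $\varphi<0$ in $G$.

Thus $z\mapsto\overline{S(z)}$ strictly shortens curves in $G$ in the hyperbolic metric of $D_R$. Join $z\in G$ by a geodesic to a hyperbolically nearest point $p\in L$. The map fixes $p$, so $\overline{S(z)}$ is strictly closer to $p$ than $z$ is. This proves (4.2) in $G$. On $\partial D_R$ it holds by hypothesis.

Now consider the $C^1$ function
$$W(z)=\frac1\pi\int(1_L-1_K)(\zeta)\log|z-\zeta|^2\,d^2\zeta.$$
It satisfies $\partial_zW=C_L-C_K$ and $\Delta W=4(1_L-1_K)$. It tends to $-\infty$ at infinity and is subharmonic outside $K$. So it attains its global maximum at some point $z_0\in K$. There $C_L=C_K$, whence $S(z_0)=\bar z_0$. By (4.2), $z_0\in L$.

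The function $W$ is subharmonic inside $L$ and has a maximum with zero gradient at $z_0\in L$. By the strong maximum principle, or by Hopf's lemma if $z_0\in\partial L$, it is constant on $L$. Hence $|L\setminus K|=0$. Since $K$ is closed, $L\subset K$. $\square$

*Proof of Theorem 4.1.* Let $Q\in\mathbb H$ have moments $t$, and let its complement $K$ lie in $\bar D_X$. By analytic continuation, (2.1) holds on all of $K$. Lemmas 4.1–4.3 give $K_\tau\subset K$ for every $\tau<t_0$.

As $\tau\to t_0$, the parametrizations of $\partial K_\tau$ converge uniformly. Hence $\partial K^t\subset K$, and so $K^t\subset K$. The areas are equal, and therefore $K=K^t$. The converse in 3) follows from Lemma 4.1.

It remains to treat the case $t_1=0$. For $\tau<t_0$ the function $\int_{K_\tau}\log|z-\zeta|\,d^2\zeta$ attains its minimum at some point $p$. It is harmonic and nonconstant outside $K_\tau$, so by Hopf's lemma $p$ is interior to $K_\tau$. Since $C_{K_\tau}(p)=0$, we have $\bar p=A(p)$.

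Now $A(0)=0$, and $|A|<X$ on $\bar D_X$ by Lemma 4.2. The Schwarz lemma gives $p=0$. Finally, $K_\tau\subset K^t$ by Lemma 4.3. $\square$

One might hope that convergence alone forces $Q=Q^t$. This is false. For the interior moments of Jordan domains, non-uniqueness goes back to Sakai [15]. Here the moments must also lie in $\mathcal C$.

**Theorem 4.2.** *There is a domain $Q\in\mathbb H$ with piecewise smooth boundary whose moments $t$ belong to $\mathcal C$, but $Q\ne Q^t$.*

*Proof.* Let $\varepsilon>0$ be small and put $a=1-\varepsilon$. Let $B$ be the union of the disk $|z+\frac52|\le\frac32\sqrt\varepsilon$ and the rectangle $[-6,-\frac52]\times[-\varepsilon^2,\varepsilon^2]$. As $\varepsilon\to0$,
$$f_\varepsilon=\varepsilon^{-1}C_B\ \longrightarrow\ f_0=\frac{9/4}{z+5/2}$$
uniformly in a neighbourhood of $[-2,2]$. We look for a power series $g$ with real coefficients such that
$$g=[f_\varepsilon(x)]_{\ge0},\qquad x=w+a/w+\varepsilon g(1/w).\tag{4.3}$$
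Here $[\ \cdot\ ]_{\ge0}$ keeps the nonnegative powers of $w$.

Work in the Banach algebra of Laurent series with norm $\sum|c_j|\kappa^{|j|}$, where $\kappa>1$ is fixed and close to $1$. By the holomorphic functional calculus, the maps $x\mapsto f_\varepsilon(x)$ are uniformly bounded and Lipschitz near $w+1/w$. So for small $\varepsilon$ the contraction principle solves (4.3), and in this norm
$$g\longrightarrow[f_0(w+1/w)]_{\ge0}=\frac{3/2}{1+w/2}.$$
It follows that, uniformly for $0<\vartheta<\pi$,
$$\frac{\partial_\vartheta\operatorname{Re}x(e^{i\vartheta})}{\sin\vartheta}\to-2,\qquad\frac{\operatorname{Im}x(e^{i\vartheta})}{\varepsilon\sin\vartheta}\to1+\frac{3/4}{|1+e^{i\vartheta}/2|^2}.$$
So $x(e^{i\vartheta})$ is a simple, positively oriented curve. By the argument principle, $x$ maps $\{|w|>1\}$ conformally onto the exterior of a closed Jordan domain $L$. This domain is symmetric about the real axis and tends to $[-2,2]$. The area formula gives $|L|/\pi\sim\frac72\varepsilon$, while $|B|/\pi\sim\frac94\varepsilon$.

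Put $c=-ag(0)$. Then $c\to-\frac32$, so $c$ is interior to $L$. By (4.3) and Lemma 2.1,
$$\bar z-c=a(z-c)+C_B(z)+C_L(z)\qquad\text{on }L.\tag{4.4}$$
Move the origin to $c$. The right end of $L$ now tends to $\frac72$, and the left end of $B$ tends to $-\frac92$. Define $r_0>0$ by $\pi r_0^2(1-a^2)=|L|+|B|$. Then
$$r_0(1+a)\to\sqrt{23/2}<3.4.$$

Put $R=3.45$. Fix $\varepsilon$ so small that $L\cap B=\emptyset$, both these ends lie outside $\bar D_R$, and $r_0(1+a)<R$. Join the two ends by a narrow strip of area $\pi\delta$ lying outside $\bar D_R$. This gives a closed Jordan domain $K\not\subset\bar D_R$ with piecewise smooth boundary. By (4.4) its moments satisfy
$$t_0=r_0^2(1-a^2)+\delta,\qquad A^+(z)\le az+\frac\delta{R-z}\quad\text{coefficientwise}.$$

Consider the positive series
$$\hat x=\hat r\,(w+a/w)+\eta\sum_{j\ge0}(\lambda w)^{-j}.$$
Choose $\hat r>r_0$ close to $r_0$, then $\lambda>1$ close to $1$, and then $\eta>0$ small, so that
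$$\hat x(1)<R,\qquad\hat x(\lambda)<R,\qquad\hat r^2-\sum j\hat u_j^2>r_0^2(1-a^2).$$
We have
$$[w^j]A^+(\hat x)\le a\,[w^j]\hat x+\frac{\delta\lambda^{-j}}{R-\hat x(\lambda)}.$$
Hence $\hat x$ satisfies (3.1) for small $\delta$. By Theorem 3.1, $t\in\mathcal C$ and $X\le\hat x(1)<R$. Thus $K^t\subset D_R$, and $K^t\ne K$. $\square$

## 5. Explicit convergence conditions

A single inequality for the moments guarantees convergence and also excludes the situation of Theorem 4.2.

**Theorem 5.1.** *Suppose that for some $R>0$*
$$\sqrt{t_0}+\sum_{k\ge1}k|t_k|R^{k-1}<R.\tag{5.1}$$
*Then $t\in\mathcal C$ and $X<R$. Every $Q\in\mathbb H$ with moments $t$ equals $Q^t$, so its Riemann map is given by (1.2) and (1.3).*

*In the opposite direction, every $t\in\mathcal C$ satisfies*
$$\sum_{k\ge2}k(k-1)|t_k|\,t_0^{k/2-1}\le1.\tag{5.2}$$

*Proof.* To a positive $x$ with $x(1)\le R$ assign $\hat x$ by the rules
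$$\hat u_j=[w^j]A^+(x),\qquad\hat r-t_0/\hat r=[w^{-1}]A^+(x),\qquad\hat r\ge\sqrt{t_0}.$$
This operation is monotone, and
$$\hat x(1)\le t_0/\hat r+A^+(x(1))\le\sqrt{t_0}+A^+(R)<R.$$
Its iterations starting from $\sqrt{t_0}\,w$ therefore increase to a fixed point. By (2.2), this fixed point satisfies (3.1) with equalities. Hence $t\in\mathcal C$ and $X<R$.

We now use the Ahlfors–Beurling inequality [16]: $|C_K|\le\sqrt{|K|/\pi}$ on $\mathbb C$ for every compact $K$. Let $Q\in\mathbb H$ have moments $t$. Relation (2.1) holds on the component of $D_R\cap\operatorname{int}K$ that contains $0$. There it gives
$$|z|\le A^+(R)+\sqrt{t_0}<R.$$
So this component is all of $\operatorname{int}K$, and $K\subset D_R$.

The same inequality gives $|A+C_{K_\tau}|<R$ on $\partial D_R$. By Lemma 4.3, $K_\tau\subset K$ for all $\tau<t_0$. As in the proof of Theorem 4.1, it follows that $K=K^t$.

Finally, (5.2) follows from the inequalities $\sum ju_j^+\le r^+$, $u^+_{k-1}\ge k|t_k|(r^+)^{k-1}$ and $r^+\ge\sqrt{t_0}$. $\square$

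For $n\ge2$, let $\rho_n$ be the supremum of those $\rho$ for which $\mathcal C$ contains all $t$ with
$$0<t_0\le1,\qquad|t_k|\le\rho\ \ (1\le k\le n),\qquad t_k=0\ \ (k>n).\tag{5.3}$$
For a function $f\ge0$ on $[0,1]$ put
$$\Lambda f(\xi)=\xi+\sum_{m\ge1}\frac1{m!}\int\limits_{\substack{\xi_1,\dots,\xi_m\ge0\\ \xi+\xi_1+\dots+\xi_m\le1}}(\xi+\xi_1+\dots+\xi_m)^{m+1}\prod_{i=1}^mf(\xi_i)\,d\xi_i.$$
If $f$ is integrable, then $\Lambda f$ is continuous by dominated convergence. Let $c_*$ be the supremum of those $c$ for which the equation $f=c\Lambda f$ has a nonnegative continuous solution.

**Theorem 5.2.** *Conditions (5.3) with $\rho=n^{-3}$ imply (5.1). Moreover,*
$$\frac1{n^3}\le\rho_n\le\frac3{n^3-n},\qquad\lim_{n\to\infty}n^3\rho_n=c_*\in[1,3].$$

*Proof.* Let $P(R)=n^{-3}\sum_{k\le n}kR^{k-1}$. At $R=1+1/n$ the sum equals $n^2$. At this point
$$1+P(R)=R,\qquad P'(R)\le(n-1)P(R)/R<1.$$
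So (5.1) holds for a slightly larger $R$. The upper bound for $\rho_n$ is (5.2) with $t_0=1$ and $t_1=\dots=t_n=\rho$.

To find the limit, take $t_0=1$ and $t_1=\dots=t_n=cn^{-3}$. For $0\le j<n$ we have
$$[w^j]A(x)=\frac c{n^3}\sum_{m\ge0}\ \sum_{i_1,\dots,i_m\ge0}k\binom{k-1}m r^{k-1-m}u_{i_1}\cdots u_{i_m},$$
where $k=j+1+m+i_1+\dots+i_m$ and only the terms with $k\le n$ are kept.

Suppose that $r=1+o(1/n)$ and that $n^2u_i=f(i/n)+o(1)$ uniformly for $0\le i<n$, with $f$ continuous. After multiplication by $n^2$, the $m$-th term is asymptotically a Riemann sum for the $m$-th term of $c\Lambda f$. It is bounded by $M^{m+1}/m!$, with $M$ independent of $n,j,m$. Therefore, uniformly in $j$,
$$n^2[w^j]A(x)=c\,\Lambda f(j/n)+o(1).\tag{5.4}$$

Let $f=c'\Lambda f$ be a nonnegative continuous solution, and let $0<c<c'$. The terms with $m\le1$ show that $f>0$ on $[0,1]$. Hence $f-c\Lambda f=(1-c/c')f$ has a positive minimum. Put
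$$u_j=n^{-2}f(j/n)\ \ (j<n),\qquad u_j=0\ \ (j\ge n),\qquad r^2=1+\sum ju_j^2=1+O(n^{-2}).$$
By (5.4), this series satisfies (3.1) for large $n$. Thus $\liminf n^3\rho_n\ge c_*$.

Conversely, suppose that $0<c<n^3\rho_n$ for infinitely many $n$. For these $n$ we have $q^+\ge1$. So the iterations of
$$u_j\mapsto[w^j]A\Big(w+\sum_i u_iw^{-i}\Big)$$
starting from zero are bounded by $\alpha_j^+$. Also,
$$\sum j\alpha_j^+\le\sum ju_j^+/r^+\le1.$$
Define $f_0=0$ and $f_{p+1}=c\Lambda f_p$. Applying (5.4) $p$ times and letting $n\to\infty$ along this subsequence, we get $\int_0^1\xi f_p(\xi)\,d\xi\le1$.

The increasing limit $f$ of the $f_p$ satisfies $f=c\Lambda f$ and $\int_0^1\xi f\,d\xi\le1$. Choose $\xi\in(0,1)$ with $f(\xi)<\infty$. The inequality
$$f(\xi)\ge c\,\xi^2\int_0^{1-\xi}f$$
shows that $f$ is integrable near $0$ as well. Hence $f=c\Lambda f$ is continuous, and $c\le c_*$. $\square$

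**Remark.** We have no closed form for $c_*$. We also do not know whether the inclusion $K\subset\bar D_X$ in Theorem 4.1 is automatic when $t\in\mathcal C$ has only finitely many nonzero entries. Theorem 5.1 settles this only under condition (5.1).
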